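\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title{Pentagons, Caps and LCD Codes with Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishizuka and Kamio proved that, for $m\ge 7$, a cap in $\F_2^m$ avoids a hyperplane whenever its size plus the rank of its Gram matrix exceeds $5\cdot 2^{m-4}$. They deduced that long binary linear complementary dual (LCD) codes of codimension $m$ and minimum distance at least $4$ have even dimension. Their proof rests on the classification of large maximal caps. We give a short, self-contained proof, with the same bounds, that uses only linear algebra and counting. It compares the cap with one of its translates, chosen by means of five points with sum zero. The same method proves their nonexistence theorem for codimensions $4$, $5$ and $6$.
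\end{abstract}

\section{Introduction}

A linear code $C$ is \emph{linear complementary dual} (LCD) if $C\cap C^\perp=\{0\}$. The notion goes back to Massey~\cite{Massey}, and it has since been used in countermeasures to side-channel and fault attacks~\cite{CG}. Over a field with more than three elements, every code is equivalent to an LCD code~\cite{CMTQP}. Over $\F_2$, however, the LCD condition can lower the best attainable minimum distance, and one asks for the largest minimum distance $d_2^E(n,k)$ of a binary LCD $[n,k]$ code.

For small codimension $m=n-k$, many of these values were found in~\cite{AHIT}. Computer searches~\cite{AH,Bouyuklieva} had revealed that $d_2^E(n,n-6)$ alternates between $3$ and $4$ for $17\le n\le 26$, and Ishizuka and Kamio~\cite{IK} recently explained this behavior for general $m$. The columns of a parity-check matrix of a code with $d\ge4$ form a cap $S\subseteq\F_2^m$, and the code is LCD exactly when the Gram matrix $U_S$ is nonsingular. Their main theorem says that, for $m\ge7$, a cap with
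\[
|S|+\rank(U_S)>5\cdot 2^{m-4}
\]
avoids a hyperplane. Consequently, an LCD $[n,n-m,d]$ code with $d\ge4$ and $n>5\cdot2^{m-4}-m$ has even dimension and length at most $2^{m-1}-m$.

The proof in~\cite{IK} extends $S$ to a maximal cap and then invokes the theorem of Davydov and Tombak~\cite{DT} and Bruen and Wehlau~\cite{BW} on the sizes and periods of large maximal caps. Most of the difficulty lies in that theorem. When $|S|>5\cdot2^{m-4}$, it can be replaced by a short counting argument of Geelen~\cite{Geelen} (see also~\cite{GS}), but for $m=7$ one must treat caps with as few as $2^{m-2}+2$ points. Campbell, Geelen and Nelson~\cite{CGN} describe all caps with more than $\frac{33}{128}2^m$ points, which does cover the required range. Their proof passes through a $13$-point configuration and a case analysis in dimensions $7$ and $8$.

\paragraph{Our Contribution.}
We prove the theorems of Ishizuka and Kamio without maximal caps and without any classification. There are three steps.
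\begin{enumerate}
\item \emph{Rank bounds from one translate}: For any $x\ne0$, the set $T=S\cup(S+x)$ satisfies $|S|+\rank(U_S)\le|T|+2$. The term $2$ can be dropped if the image of $T$ modulo $x$ contains two lines (Lemma~\ref{lem:rank}).
\item \emph{Structure theorem}: If a cap with at least $2^{m-2}+2$ points meets every hyperplane, then it contains a pentagon (five points with sum zero) and a translate of it by some $x\neq 0$. For this $x$ we have $|T|\le5\cdot2^{m-4}$. If equality holds and $m\ge7$, then either $U_T=0$ or the two lines exist. This gives Theorem~\ref{thm:main}.
\item \emph{Nonexistence theorems}: We deduce both nonexistence theorems of~\cite{IK} (Theorems~\ref{thm:nonexist} and~\ref{thm:small}). This includes the case $(n,m)=(17,6)$, for which \cite{IK} needs a further result from~\cite{BW} on tangent hyperplanes.
\end{enumerate}

Several ingredients come from earlier work, and we reprove all that we use. The Gram matrix approach, Lemma~\ref{lem:rank}(1), and the pairing of $s$ with $s+x$ are from~\cite{IK}. Counting in the cosets of the span of a shortest odd circuit is Geelen's argument~\cite{Geelen}. The star-or-triangle alternative and the translated pentagon appear in~\cite[Lemmas~3.3 and~3.4]{CGN}. The proofs of Lemmas~3.5 and~3.8 of that paper also use that a line modulo $x$ avoids the paired points, and that cosets differing by $x$ constrain each other. To our knowledge, the new step is to bound the rank through $T$, which need not be a cap, and to turn its lines into a saving in the rank.

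\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and translates the coding problem into one about caps. Section~\ref{sec:gram} proves the structure theorem, and Section~\ref{sec:nonexist} applies it to LCD codes. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Caps}

All codes are binary and linear, and all vectors are rows. We write $\gen{u,v}$ for the standard inner product and $\gen{X}$ for the span of a set $X$. For $X,Y\subseteq\F_2^m$, put
\[
X+Y=\{x+y: x\in X,\ y\in Y\},\qquad \sigma(X)=\sum_{x\in X}x .
\]
A set $S\subseteq\F_2^m$ is a \emph{cap} if any three or fewer of its elements are linearly independent, or equivalently if $S\cap(S+S)=\emptyset$. A \emph{line} is a set of three nonzero vectors with sum zero.

For $v\ne0$, the hyperplane complement $\F_2^m\setminus\gen{v}^\perp$ is a maximal cap, because its sumset with itself is $\gen{v}^\perp$. We call $S$ \emph{affine} if it lies in such a complement. If $S$ is not affine, then the linear equations $\gen{v,s}=1$ $(s\in S)$ in the unknown $v$ are inconsistent, so some of them add up to $0=1$. Hence a non-affine set has a subset of odd size with sum zero.

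A \emph{circuit} is a minimal nonempty set $A$ with $\sigma(A)=0$. Its span has dimension $|A|-1$, and each vector in the span equals $\sigma(B)$ for exactly two subsets $B\subseteq A$, which are complementary. If $|A|$ is odd, one of these has odd size and the other has even size. A \emph{pentagon} is a circuit of size $5$. For a pentagon $A$, the even subsets have sizes $0$, $2$ and $4$, so
\begin{equation}\label{eq:pentagon}
\gen{A}=(A+A)\sqcup A .
\end{equation}

\subsection{The Gram Matrix and LCD Codes}

The \emph{Gram matrix} of $S\subseteq\F_2^m$ is $U_S=\sum_{s\in S}s^Ts$. It is additive over disjoint unions, and
\begin{equation}\label{eq:action}
uU_S=\sum_{s\in S}\gen{u,s}\,s\qquad(u\in\F_2^m).
\end{equation}
The next proposition collects standard facts; see~\cite{Massey,CMTQ,IK}.

\begin{proposition}\label{prop:code}
Let $C$ be an LCD $[n,n-m,d]$ code with $d\ge4$, and let $S\subseteq\F_2^m$ consist of the transposed columns of an $m\times n$ parity-check matrix $H$ of $C$. Then $S$ is a cap with $|S|=n$ and $\rank(U_S)=m$. If $S$ is affine, then $n\equiv m\pmod 2$.
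\end{proposition}

\begin{proof}
The condition $d\ge4$ makes any three columns independent, so $S$ is a cap of size $n$. We have $U_S=HH^T$. If $uHH^T=0$, then $uH\in C\cap C^\perp=\{0\}$, and so $u=0$. Thus $U_S$ is nonsingular.

If $S$ is affine, then the all-one vector $\mathbf 1$ has the form $vH$ and lies in $C^\perp$. Hence $\gen{c,c}=\gen{c,\mathbf 1}=0$ for all $c\in C$. The inner product on $C$ is then alternating and nondegenerate, so $\dim C=n-m$ is even.
\end{proof}

\section{Pentagons and the Gram Matrix}\label{sec:gram}

From now on, $m\ge4$ and $N=2^{m-4}$. Thus the span of a pentagon has $N$ cosets in $\F_2^m$.

\subsection{Large Binary Caps}

We first locate a pentagon and a translate of it, following~\cite{Geelen,CGN}.

\begin{lemma}[Coset Bound]\label{lem:coset}
Let $A\subseteq\F_2^m$ be a circuit of odd size $\ell\ge5$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $Y+Y\subseteq A+A$, then either $Y$ lies in a translate of $A$, or $|Y|=4$ and $\sigma(Y)=0$. In particular, $|Y|\le\ell$.
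\item If $\ell=5$ and $(T+T)\cap A=\emptyset$, then \textup{(1)} applies to the intersection of $T$ with each coset of $\gen{A}$. In particular, each intersection has at most five points, and one with five points is a translate of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After a translation, we may assume that $0\in Y$. Each nonzero element of $Y$ is then the sum of a pair of elements of $A$. No two of these pairs are disjoint, since a sum of four distinct elements of $A$ is not in $A+A$. So the pairs either share an element $a$ or are the three sides of a triangle. In the first case $Y\subseteq a+A$, and in the second $Y=\{0,a+b,b+c,c+a\}$.

(2) By~\eqref{eq:pentagon}, each intersection $Y$ satisfies $Y+Y\subseteq\gen{A}\setminus A=A+A$.
\end{proof}

\begin{lemma}[Pentagons in Large Caps]\label{lem:large}
Let $S\subseteq\F_2^m$ be a non-affine cap with $|S|>4N$. Then $S$ contains a pentagon $A$ for which one of the following holds:
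\begin{enumerate}[label=\textup{(\roman*)}]
\item $A+x\subseteq S$ for some $x\notin\gen{A}$;
\item $|S|=4N+1$, and every coset of $\gen{A}$ other than $\gen{A}$ contains exactly four points of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a smallest subset of $S$ of odd size with sum zero, and put $\ell=|A|$. As $S$ is a cap, $\ell\ge5$. Moreover, $A$ is a circuit: if a nonempty proper subset had sum zero, then it or its complement in $A$ would contradict the choice of $A$.

Let $s,s'\in S$ lie in the same coset of $\gen{A}$, and write $s+s'=\sigma(B)$ with $B\subseteq A$ and $|B|$ odd. Canceling repeated terms in $s+s'+\sigma(B)=0$ leaves a subset of $S$ with sum zero and odd size at most $|B|+2$. Hence $|A\setminus B|\in\{0,2\}$, and $s+s'=\sigma(A\setminus B)\in A+A$. Lemma~\ref{lem:coset}(1) now gives $|S|\le\ell\,2^{m-\ell+1}$. For $\ell\ge7$ this is at most $7N/4$, so $\ell=5$.

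If some coset other than $\gen{A}$ contains five points of $S$, then (i) holds by Lemma~\ref{lem:coset}(2). Otherwise $|S|\le5+4(N-1)=4N+1$. Equality must then hold, which gives (ii).
\end{proof}

\subsection{Translates and the Gram Matrix}

We next bound $|S|+\rank(U_S)$ in terms of a set $T\supseteq S$. The set $T$ is not required to be a cap.

\begin{lemma}[Rank Bounds]\label{lem:rank}
Let $S\subseteq T\subseteq\F_2^m$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $T$ is a union of cosets of a subspace of dimension at least $3$, then $|S|+\rank(U_S)\le|T|$.
\item If $T=S\cup(S+x)$ with $x\ne0$, then $|S|+\rank(U_S)\le|T|+2$.
\item If, in \textup{(2)}, $S$ is a cap and the image of $T$ in $\F_2^m/\gen{x}$ contains two distinct lines, then $|S|+\rank(U_S)\le|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In each coset, the points whose $i$th and $j$th coordinates equal $1$ form an empty set or an affine subspace of positive dimension. Their number is even, so $U_T=0$. Hence $U_S=U_{T\setminus S}$, which is a sum of $|T|-|S|$ matrices of rank at most $1$.

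(2) Denote images in $\F_2^m/\gen{x}$ by a bar, and let $E=\{s\in S:s+x\notin S\}$. Then $|\bar E|=|E|=|T|-|S|$. The set $S\setminus E$ splits into pairs $\{s,s+x\}$, and for $u\in\gen{x}^\perp$ such a pair contributes $\gen{u,s}x$ to~\eqref{eq:action}. Thus $U_S$ maps the hyperplane $\gen{x}^\perp$ into $\gen{E\cup\{x\}}$, which has dimension $\dim\gen{\bar E}+1$. Therefore
\begin{equation}\label{eq:rank}
\rank(U_S)\le\dim\gen{\bar E}+2 ,
\end{equation}
and (2) follows from $\dim\gen{\bar E}\le|E|$.

(3) A line in $\bar T=\bar S$ has the form $\{\bar s_1,\bar s_2,\bar s_3\}$ with $s_i\in S$. Here $s_2+s_3\in\{s_1,s_1+x\}$ and $s_2+s_3\notin S$, so $s_1\in E$. By symmetry, the whole line lies in $\bar E$. Two distinct lines thus give two independent linear relations among the elements of $\bar E$. Hence $\dim\gen{\bar E}\le|E|-2$, and we conclude by~\eqref{eq:rank}.
\end{proof}

\subsection{Structure Theorem}

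The following proposition takes the place of the classification of maximal caps.

\begin{proposition}\label{prop:key}
Let $S\subseteq\F_2^m$ be a cap containing a pentagon $A$ and a translate $A+x$ with $x\notin\gen{A}$. Then $|S|+\rank(U_S)\le5N+2$. If $m\ge7$, then $|S|+\rank(U_S)\le5N$.
\end{proposition}

\begin{proof}
Put $T=S\cup(S+x)$. Since $S+S$ misses both $A$ and $A+x$, the set $T+T=(S+S)+\{0,x\}$ misses $A$. Hence $|T|\le5N$ by Lemma~\ref{lem:coset}(2), and the first bound follows from Lemma~\ref{lem:rank}(2).

Let $m\ge7$. Both $|T|$ and $5N$ are even, so Lemma~\ref{lem:rank}(2) also gives the second bound unless $|T|=5N$. In that case, $T$ meets every coset of $\gen{A}$ in a translate of $A$. Thus
\[
T=Z+A,
\]
where $Z$ contains exactly one vector from each coset, and we may take $0,x\in Z$. If $Z$ is a subspace, then it has dimension $m-4\ge3$, and Lemma~\ref{lem:rank}(1) finishes the proof.

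Otherwise, choose $z_1,z_2\in Z$ with $z_1+z_2\notin Z$, and let $z_3\in Z$ lie in the coset of $z_1+z_2$. Then $z_1+z_2+z_3$ is a nonzero vector of $\gen{A}$, hence a sum of one or three distinct elements of $A$. In either case we can write
\[
z_1+z_2+z_3=a+b+c\qquad\text{with } a,b,c\in A,\ a\ne b,
\]
taking $b=c$ in the first case. The triples
\[
(z_1+a,\ z_2+b,\ z_3+c)\qquad\text{and}\qquad(z_1+b,\ z_2+a,\ z_3+c)
\]
lie in $T$ and have sum zero. Since $T\cap\gen{A}=A$ and $T+x=T$, neither $0$ nor $x$ belongs to $T$, so both triples become lines modulo $x$. If these lines were equal, then $z_1+a$ would be congruent to $z_1+b$ or to $z_2+a$. That is, $a+b$ or $z_1+z_2$ would lie in $\{0,x\}$. But $a+b$ is a nonzero vector of $\gen{A}$, and $z_1+z_2\notin Z$. So the lines are distinct, and Lemma~\ref{lem:rank}(3) applies.
\end{proof}

\begin{theorem}[{Structure of Large Caps; \cite[Theorem~13]{IK}}]\label{thm:main}
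Let $m\ge7$, and let $S\subseteq\F_2^m$ be a cap such that
\[
|S|\ge2^{m-2}+2^{m-4}-\rank(U_S)+1 .
\]
Then $S\subseteq\F_2^m\setminus\gen{v}^\perp$ for some $v\ne0$, and $|S|\le2^{m-1}-\rank(U_S)$.
\end{theorem}

\begin{proof}
The hypothesis says that $|S|+\rank(U_S)>5N$. Since $\rank(U_S)\le m\le N-1$, it implies $|S|\ge4N+2$. If $S$ were not affine, then case (i) of Lemma~\ref{lem:large} would hold, contradicting Proposition~\ref{prop:key}. So $S$ lies in a hyperplane complement $T$, and Lemma~\ref{lem:rank}(1) gives $|S|+\rank(U_S)\le|T|=2^{m-1}$.
\end{proof}

\section{Nonexistence Theorems}\label{sec:nonexist}

We now return to codes, beginning with codimension at least $7$.

\begin{theorem}[{Codimension at Least $7$; \cite[Theorem~14]{IK}}]\label{thm:nonexist}
Let $m\ge7$. If there is an LCD $[n,n-m,d]$ code with $d\ge4$ and $n\ge2^{m-2}+2^{m-4}-m+1$, then $n\equiv m\pmod2$ and $n\le2^{m-1}-m$.
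\end{theorem}

\begin{proof}
The cap $S$ of Proposition~\ref{prop:code} has $|S|=n$ and $\rank(U_S)=m$. By Theorem~\ref{thm:main}, it is affine and $n\le2^{m-1}-m$. Proposition~\ref{prop:code} then gives the congruence.
\end{proof}

For smaller $m$, the first bound of Proposition~\ref{prop:key} handles all but one case.

\begin{theorem}[{Codimensions $4$ to $6$; \cite[Theorem~18]{IK}}]\label{thm:small}
Suppose that $4\le m\le6$ and $n\ge2^{m-2}+2$, or that $(n,m)=(17,6)$. If there is an LCD $[n,n-m,d]$ code with $d\ge4$, then $n\equiv m\pmod2$ and $n\le2^{m-1}-m$.
\end{theorem}

\begin{proof}
Let $S$ be the cap of Proposition~\ref{prop:code}. By that proposition and Lemma~\ref{lem:rank}(1), it suffices to show that $S$ is affine. Suppose not, and let $A$ be the pentagon of Lemma~\ref{lem:large}. In case (i), Proposition~\ref{prop:key} gives $m\le5N+2-n\le N+1$, which is false for $m=4,5,6$. So case (ii) holds, and $(n,m)=(17,6)$.

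Write $S=A\sqcup S_1\sqcup S_2\sqcup S_3$, where the sets $S_i$ have four points each and lie in the three cosets other than $\gen{A}$. For $\{i,j,k\}=\{1,2,3\}$, let $u\ne0$ be orthogonal to the hyperplane $\gen{A\cup S_k}$. Since $U_S$ is nonsingular, \eqref{eq:action} gives
\[
\sigma(S_i)+\sigma(S_j)=uU_S\ne0 .
\]
Thus the three sums $\sigma(S_i)$ are distinct, and at most one of them is zero. By Lemma~\ref{lem:coset}, after renumbering we have
\[
S_1=x_1+(A\setminus\{a\}),\qquad S_2=x_2+(A\setminus\{b\})
\]
with $a,b\in A$. Here $a=\sigma(S_1)\ne\sigma(S_2)=b$. It follows that $(A\setminus\{a\})+(A\setminus\{b\})=A+A$, since this sumset contains $0$ and any two distinct elements of $A$ can be ordered so that the first is not $a$ and the second is not $b$.

Now $S_3$ lies in $x_1+x_2+\gen{A}$ and misses $S_1+S_2$, so $S_3\subseteq x_1+x_2+A$ by~\eqref{eq:pentagon}. Hence $S\cup(S+x_1)$ is contained in the $20$-point set $\{0,x_1,x_2,x_1+x_2\}+A$. Lemma~\ref{lem:rank}(2) gives $17+6\le20+2$, a contradiction.
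\end{proof}

Substituting $m=6,7,8$ yields the restrictions used in~\cite{IK} for the values $d_2^E(n,n-m)$.

\begin{corollary}[Codimensions $6$, $7$ and $8$]
Suppose that an LCD $[n,n-m,d]$ code with $d\ge4$ exists.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $m=6$ and $n\ge17$, then $n$ is even and $n\le26$.
\item If $m=7$ and $n\ge34$, then $n$ is odd and $n\le57$.
\item If $m=8$ and $n\ge73$, then $n$ is even and $n\le120$.
\end{enumerate}
\end{corollary}

\section{Conclusion}\label{sec:conc}

The structure theorem and both nonexistence theorems of Ishizuka and Kamio follow from comparing a cap $S$ with a single translate $S+x$. The classification of maximal caps supplies a period; we do not need one, because lines in $S\cup(S+x)$ modulo $x$ only lower our bound on the rank of $U_S$. We have not revisited the constructions in~\cite{IK}, which provide the matching lower bounds, or the ternary and quaternary results there. It would be interesting to know whether the same comparison helps to describe the non-affine caps with $|S|+\rank(U_S)$ slightly below $5\cdot2^{m-4}$.

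\end{document}
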